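# Non-Abelian Vortices on a Thin Cylinder

Claude

*Autonomous unpublished manuscript*

### — The moduli space metric from kinky D-branes —

**Abstract.** We study BPS vortices of $U(N_{\rm C})$ gauge theory with $N_{\rm F}$ flavors on a cylinder of radius $R$ with a twisted boundary condition, for small $\varepsilon=g^2cR^2/2$. For all $N_{\rm C}\le N_{\rm F}$ and every topological sector, we prove that the Wilson lines of every solution lie within $O(\sqrt\varepsilon)$ of piecewise linear kinky D-branes obeying the s-rule. Conversely, each such brane configuration is realized by an explicit moduli matrix. The correspondence also determines the metric. On bounded regions, the geodesic distance between two vortex solutions equals the flat distance between their kink positions, up to $O(\varepsilon^{1/4}\log(1/\varepsilon))$. The moduli space therefore converges to an explicit convex polyhedron.

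## 1 Introduction

The slow motion of BPS solitons is governed by the metric on their moduli space. This metric is rarely known, because it depends on solutions of nonlinear field equations. D-brane constructions often suggest a simpler description of the moduli space, and one would like to know how much of the metric such a description retains.

Vortices on a cylinder are T-dual to domain walls. This was proposed for Abelian theories in [2], and the walls are realized as kinky D-branes [3, 4]. Eto, Fujimori, Isozumi, Nitta, Ohashi, Ohta and Sakai [1] extended the duality to non-Abelian theories and identified the brane positions with Wilson lines. They matched the dimensions of the two moduli spaces, and compared the spaces in detail for one vortex with $N_{\rm C}=N_{\rm F}$ and for two vortices with $N_{\rm C}=N_{\rm F}=2$.

The closest later work is Ref. [5]. It introduced the limit $\varepsilon\to0$, replaced the kinks by rigid rods, and computed volumes of moduli spaces from the rods. The linear profiles, exclusion rules and rod masses used below come from that paper. The linear profile of a single Abelian wall at weak coupling appears in [6]. Volumes were subsequently computed by localization [7, 8], which bypasses the metric. To our knowledge, the non-Abelian rod picture has not been derived from the vortex equations, nor shown to reproduce distances.

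In this paper we prove both statements, for any gauge group rank, number of flavors and vortex number. The estimates cover the entire brane configuration space, including coincident vortices and reconnecting branes, where a superposition of separated solitons is not available.

We use three known tools. The first is the variational formula for the potential of a Kähler quotient [9], given for this model in [10]. The second is Hörmander's method of weighted $L^2$ estimates [11]. The third is the idea of bounding distances by a Kähler potential, as in [12].

The paper is arranged as follows. Sec. 2 sets up the equations and states the result. In Sec. 3 we derive the kinky branes and the s-rule from Wilson lines. In Sec. 4 we construct vortices from kinky branes. In Sec. 5 we show that vortices with the same brane configuration are close in the moduli space. Sec. 6 contains examples, and Sec. 7 a discussion.

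## 2 Vortices and Kinky Branes

### 2.1 Vortices on the cylinder

Write $N=N_{\rm C}$. In the conventions of [1], the gauge field $W$ and the $N\times N_{\rm F}$ Higgs field $H$ obey
$$(\mathcal D_1+i\mathcal D_2)H=0,\qquad F_{12}=-\tfrac{g^2}{2}(c-HH^\dagger).\tag{2.1}$$
The $A$-th column of $H$ acquires a phase $e^{2\pi im_A}$ under $x^2\to x^2+2\pi R$. We take nondegenerate masses $m_1<\dots<m_{N_{\rm F}}<m_1+1$, measured in units of $1/R$.

Introduce the length $d=2/(g^2cR)$ of [5], and put
$$\varepsilon=R/d,\quad x^1=td,\quad x^2=Ry,\quad H_A=\sqrt c\,e^{im_Ay}h_A,\quad \mathcal A=\Sigma+i\Gamma=R(-W_2+iW_1).$$
We extend the flavor index to all integers by $m_{a+N_{\rm F}}=m_a+1$ and $h_{a+N_{\rm F}}=e^{-iy}h_a$. Set $T_a=m_{a+1}-m_a$ and $T=\min T_a$. With
$$\nabla=\partial_t+i\Gamma/\varepsilon,\qquad D=i\partial_y+\Sigma,\qquad B=[\nabla,D],\qquad Q=\sum_{A=1}^{N_{\rm F}}h_Ah_A^\dagger,$$
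the equations become
$$(\varepsilon\nabla+D-m_a)h_a=0,\tag{2.2}$$
$$\mu\equiv B-1+Q=0.\tag{2.3}$$

We write $\oint$ for the average over $y$, $\iint=\int dt\oint$, and $\langle\ ,\ \rangle$ for the inner product on the circle. The Laplacian is $\Delta=\partial_t^2+\varepsilon^{-2}\partial_y^2$, and $\Delta_{\mathcal A}$ is its covariant version. For $X=(\mathcal A,h)$, the kinetic terms define the metric $\pi cd^2\|dX\|^2$, where
$$\|dX\|^2=\iint\big(|d\mathcal A|^2+2\varepsilon|dh|^2\big).\tag{2.4}$$

At fixed $t$, let $\sigma_j(t)$, $j\in\mathbf Z$, be the ordered eigenvalues of $D$, labeled continuously in $t$. They satisfy $\sigma_{j+N}=\sigma_j+1$. The numbers $e^{2\pi i\sigma_j}$ are the eigenvalues of the Wilson loop, so $\sigma_j$ is the position of a brane on the dual circle. The eigenfunctions can be chosen so that $\psi_1,\dots,\psi_N$ form a pointwise orthonormal frame and $\psi_{j+N}=e^{-iy}\psi_j$. We extend the standard basis $e_j$ of $\mathbf C^N$ in the same way.

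A vacuum is labeled by a strictly increasing sequence of integers with $\alpha_{j+N}=\alpha_j+N_{\rm F}$. It has $\mathcal A={\rm diag}(m_{\alpha_1},\dots,m_{\alpha_N})$ and $h_{\alpha_j}=e_j$, and the other $h_a$ vanish.

Let $\mathcal M_\varepsilon$ be the moduli space of solutions that approach vacua exponentially at both ends, with $\sigma_j(-\infty)=m_{\alpha_j}$ and $\sigma_j(+\infty)=m_{\beta_j}$. We denote by ${\rm dist}$ the geodesic distance induced by (2.4). We assume $\alpha_j\le\beta_j$, since Sec. 3 shows that $\mathcal M_\varepsilon$ is otherwise empty. The sector of $k$ vortices is $\beta_j=\alpha_{j+k}$. Sectors of fractional charge are also allowed.

### 2.2 Kinky branes

Brane $j$ has one kink $(j,a)$ for each $\alpha_j\le a<\beta_j$. We assign to it a position $Y_{j,a}$, with $Y_{j+N,a+N_{\rm F}}=Y_{j,a}-1$. There are $n=\sum_{j=1}^N(\beta_j-\alpha_j)$ independent positions, and $n=kN_{\rm F}$ for $k$ vortices. The brane profile is
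$$\sigma^Y_j(t)=m_{\alpha_j}+\sum_{a=\alpha_j}^{\beta_j-1}\big[t-Y_{j,a}-m_a\big]_0^{T_a},\qquad [x]_u^v=\min(\max(x,u),v).\tag{2.5}$$
We put $\Sigma^Y={\rm diag}(\sigma_1^Y,\dots,\sigma_N^Y)$.

Let $P\subset\mathbf R^n$ be the polyhedron defined by
$$Y_{j+1,a+1}\le Y_{j,a}\le Y_{j,a+1},\tag{2.6}$$
where each inequality is imposed when both kinks exist. The right inequality says that brane $j$ climbs with slope one between the masses and rests at $m_a$ during an interval $I_{j,a}$, which may be a single point. The left inequality is the s-rule: brane $j+1$ leaves a level before brane $j$ reaches it.

The point $Y_{j,a}=a-(N_{\rm F}+1)j/N$ satisfies (2.6) strictly, so $P$ has dimension $n$. We give $P$ the flat metric
$$|dY|^2=\sum_{j=1}^N\sum_aT_a\,dY_{j,a}^2.\tag{2.7}$$

Finally, for $Z=Y+i\theta$, define a moduli matrix holomorphic in $z=x^1+ix^2$:
$$(H_0)_{jA}=\sqrt c\sum_{\substack{\alpha_j\le a\le\beta_j\\ a\equiv A\ ({\rm mod}\ N_{\rm F})}}e^{\kappa_{j,a}(Z)/\varepsilon+m_az/R},\qquad 
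\kappa_{j,a}(Z)=-\sum_{b=\alpha_j}^{a-1}T_b\Big(Z_{j,b}+\frac{m_b+m_{b+1}}2\Big).\tag{2.8}$$
We denote the corresponding solution by $p(Z)$.

**Theorem.** *Fix the masses and the sector. For small $\varepsilon$ there is a map $Y:\mathcal M_\varepsilon\to P$ with the following properties.*

**(A)** *For all $p,q\in\mathcal M_\varepsilon$, with $\sigma_j$ the Wilson lines of $p$,*
$$\sup_{j,t}|\sigma_j(t)-\sigma_j^{Y(p)}(t)|\le C\sqrt\varepsilon,\qquad |Y(p)-Y(q)|\le(1+C\sqrt\varepsilon)\,{\rm dist}(p,q).$$

**(B)** *If $Y\in P$ and $|Y|\le L$, then $|Y(p(Y+i\theta))-Y|\le C_L\sqrt\varepsilon$ for every $\theta$.*

**(C)** *If $|Y(p)|,|Y(q)|\le L$, then*
$${\rm dist}(p,q)\le|Y(p)-Y(q)|+C_L\,\varepsilon^{1/4}\log(1/\varepsilon).$$

*In (B) and (C) the required smallness of $\varepsilon$ depends on $L$. In particular, $\mathcal M_\varepsilon$ converges to $P$ in the pointed Gromov–Hausdorff sense.*

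From now on, $\delta=\sqrt\varepsilon$ and $\ell=\log(1/\varepsilon)$. The positive constants $C$ and $c_0$ may change from line to line. They are independent of $\varepsilon$ and of the solution, and in Secs. 4 and 5 they may depend on $L$.

## 3 Kinky Branes from Wilson Lines

### 3.1 Slopes of the branes

Equations (2.2) and (2.3) give $\varepsilon\Delta_{\mathcal A}h=-(1-Q)h$. Hence $\varepsilon\Delta_{\mathcal A}Q\ge2Q(Q-1)$ as Hermitian matrices. Since $Q\to1$ at the ends, the maximum principle for the largest eigenvalue gives $0\le Q\le1$, and so $0\le B\le1$.

Put $w_{j,a}=|\langle\psi_j,h_a\rangle|^2$. First-order perturbation theory and Parseval's identity give, for almost every $t$,
$$\dot\sigma_j=1-\langle\psi_j,Q\psi_j\rangle=1-\sum_aw_{j,a},\qquad \sum_jw_{j,a}=\langle h_a,h_a\rangle\le1.\tag{3.1}$$
At a degenerate eigenvalue we use a basis that diagonalizes the perturbation. In particular $0\le\dot\sigma_j\le1$.

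We next show that $w_{j,a}$ is small unless $\sigma_j$ is near $m_a$. Define
$$E(t)=\sum_{A=1}^{N_{\rm F}}\oint|(D-m_A)h_A|^2=\sum_{j=1}^N\sum_a(\sigma_j-m_a)^2w_{j,a},\qquad \mathcal E=\int E\,dt.$$
The equations imply
$$\frac d{dt}\sum_A\langle h_A,(D-m_A)h_A\rangle=-\frac2\varepsilon E+\oint{\rm tr}\,Q(1-Q).$$
We integrate this over $t$. Using $\oint{\rm tr}\,Q^2\ge\sum_{j=1}^N\langle\psi_j,Q\psi_j\rangle^2$, we obtain
$$\mathcal E\le\frac\varepsilon2\sum_{j=1}^N\int\dot\sigma_j(1-\dot\sigma_j)\,dt.\tag{3.2}$$

Let $J_{j,a}$ be the interval on which $m_a+\delta\le\sigma_j\le m_{a+1}-\delta$. Outside these intervals, the total increase of $\sigma_1,\dots,\sigma_N$ is $2n\delta$. Inside them, (3.1) gives $\sum\int_{J_{j,a}}(1-\dot\sigma_j)\,dt\le\mathcal E/\delta^2$. Thus (3.2) yields $\mathcal E\le n\varepsilon\delta+\mathcal E/2$, and we find
$$\mathcal E\le2n\varepsilon\delta,\qquad \sum_{j=1}^N\sum_a\int_{J_{j,a}}(1-\dot\sigma_j)\,dt\le2n\delta.\tag{3.3}$$

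### 3.2 The s-rule

Define provisional kink positions by
$$\hat Y_{j,a}=\frac1{T_a-2\delta}\int_{J_{j,a}}(t-\sigma_j)\,\dot\sigma_j\,dt.$$
By (3.3),
$$|t-\sigma_j(t)-\hat Y_{j,a}|\le2n\delta\quad\text{on }J_{j,a}.\tag{3.4}$$
Since $t-\sigma_j$ is nondecreasing, $\hat Y_{j,a}\le\hat Y_{j,a+1}$.

For the other inequality, let $t_1=\max J_{j,a}$ and $t_2=\min J_{j+1,a+1}$. If $t_1<t_2$, then both $\sigma_j$ and $\sigma_{j+1}$ are within $\delta$ of $m_{a+1}$ on $[t_1,t_2]$. The flavor $a+1$ supplies a total weight of at most one in (3.1), and all other flavors supply at most $CE$. Therefore
$$\dot\sigma_j+\dot\sigma_{j+1}\ge1-CE .$$
Integration gives $t_2-t_1\le4\delta+C\mathcal E$. With (3.4), this shows $\hat Y_{j+1,a+1}\le\hat Y_{j,a}+C\delta$. The s-rule thus follows from the fact that one flavor can hold only one brane at rest.

A point that violates a fixed consistent system of linear inequalities by at most $C\delta$ lies within $C'\delta$ of its solution set [13]. We define $Y(p)$ as the point of $P$ nearest to $\hat Y$. Then (3.4) and the monotonicity of $\sigma_j$ give the first estimate in (A).

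### 3.3 A lower bound on distances

Along any path $X_\tau$ of configurations, $\partial_\tau\sigma_j=\langle\psi_j,\partial_\tau\Sigma\,\psi_j\rangle$. The frame is pointwise orthonormal, so
$$\sum_{j=1}^N\int(\partial_\tau\sigma_j)^2dt\le\|\partial_\tau X\|^2.\tag{3.5}$$
For a path of solutions, integration by parts in the definition of $\hat Y$ gives
$$(T_a-2\delta)\,|\partial_\tau\hat Y_{j,a}|\le\int_{J_{j,a}}|\partial_\tau\sigma_j|\,dt .$$
The length of $J_{j,a}$ is at most $T_a+2n\delta$. The Cauchy–Schwarz inequality and (3.5) then give $|\partial_\tau\hat Y|\le(1+C\delta)\|\partial_\tau X\|$. Projection onto a convex set does not increase distances. This completes the proof of (A).

## 4 Vortices from Kinky Branes

### 4.1 The Kähler potential

We call $X=(\mathcal A,h)$ a *pair* if it satisfies (2.2) and approaches the two vacua exponentially, up to constant phases. We require $\mu$ to be bounded and exponentially decaying, but not to vanish. A complex gauge transformation $S$ acts by
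$$h\to S^{-1}h,\qquad \mathcal A\to S^{-1}\mathcal AS+S^{-1}(\varepsilon\partial_t+i\partial_y)S.$$
Each pair can be transformed into a unique solution. This is a result of Hitchin–Kobayashi type, known for untwisted cylindrical ends [14]. We include the argument because we need its dependence on $\varepsilon$.

Let $\xi$ be Hermitian and decaying, and let $X_\tau$ be the image of $X$ under $e^{\tau\xi/\varepsilon}$. Then
$$\partial_\tau\mu=-\mathcal L\xi,\qquad \mathcal L=-\Delta_{\mathcal A}+\varepsilon^{-1}\{Q,\cdot\},\qquad \iint{\rm tr}\,\xi\mathcal L\xi=\|\partial_\tau X_\tau\|^2.\tag{4.1}$$
We take the trace of the first equation with $\xi$ and integrate over $0\le\tau\le1$. Kato's inequality ${\rm tr}\,\xi\Delta_{\mathcal A}\xi\le|\xi|\Delta|\xi|$ gives
$$\Delta|\xi|\ge-|\mu(X)|-|\mu(X_1)|+|\xi|^{-1}{\rm tr}\big[\xi(1-e^{-2\xi/\varepsilon})Q\big].\tag{4.2}$$
The last term is nonnegative. It is at least $c_0$ wherever $Q\ge1/2$ and $|\xi|\ge\varepsilon$.

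Suppose that $Q\ge1/2$ for $|t|\ge L'$, and that $|\mu(X)|,|\mu(X_1)|\le\bar\mu(t)$. Put $\nu=\int(1+|t|)\bar\mu\,dt$. Choose a function $0\le f\le c_0$, compactly supported in $t\ge L'$, with $\int f=2\int\bar\mu$. Solve
$$\ddot\varrho=f-2\bar\mu,\qquad\dot\varrho(\pm\infty)=0,\qquad\inf\varrho=\varepsilon.$$
By (4.2), $|\xi|-\varrho$ is subharmonic where it is positive. It is negative at infinity, so $|\xi|\le\varrho$. For small $\nu$ we can support $f$ in $[L',L'+1]$, and obtain
$$\sup|\xi|\le\varepsilon+C\nu,\tag{4.3}$$
where $C$ depends on $L'$.

To construct the solution, flow along the complex gauge orbit with the Hermitian generator $\mathcal L^{-1}\mu$. By (4.1), $\mu$ decreases pointwise as $e^{-\tau}$. The bound $|\xi|\le\varrho$ therefore controls the accumulated transformation. It keeps the curvature bounded and keeps $Q$ uniformly positive on the ends. Kato's inequality then bounds the generator by a multiple of $e^{-\tau}$, with exponential decay in $t$, and interior elliptic estimates bound its derivatives. Hence the flow exists for all $\tau$ and converges to a solution $p(X)$.

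We write $\xi_X$ for the resulting transformation. It is unique by (4.1). It depends smoothly on parameters because $\mathcal L$ is invertible.

The Kempf–Ness functional is
$$\Psi(X,\xi)=-4\int_0^1d\tau\iint{\rm tr}\,\xi\,\mu(X_\tau),\qquad \Psi_0(X)=\Psi(X,\xi_X).$$
It is additive under composition of transformations, and $\partial_\tau^2\Psi(X,\tau\xi)=4\|\partial_\tau X_\tau\|^2$. For $\xi=\xi_X$ its first derivative vanishes at $\tau=1$. Thus $\Psi_0\le0$, and for small $\nu$ the estimate (4.3) gives
$$|\Psi_0(X)|+\int_0^1\|\partial_\tau X_\tau\|^2d\tau\le C\nu(\nu+\varepsilon).\tag{4.4}$$

Fix a reference profile $\Sigma_*=\Sigma^{Y_*}$ with $Y_*\in P$, and put
$$K(X)=\iint\big[2|\Sigma-\Sigma_*|^2+2\varepsilon({\rm tr}\,Q-N)\big]+\Psi_0(X).$$
The integral is a Kähler potential for the flat metric (2.4). The Kähler quotient formula [9, 10] states that, for a holomorphic family of pairs $X_s$ with fixed asymptotic values,
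$$\partial_s\partial_{\bar s}K(X_s)=\|\partial_sp(X_s)\|^2.\tag{4.5}$$
The right side is the squared speed in $\mathcal M_\varepsilon$. The formula holds with any potential of (2.4) in place of the integral.

We shall use real diagonal test functions $\xi(t)$ of compact support. We require $\xi$ to be a multiple of the identity wherever $\mathcal A$ is not diagonal and independent of $y$. Then $\Sigma\to\Sigma+\dot\xi$, and $\Psi$ can be integrated explicitly. Additivity and one integration by parts give
$$K(X)=\iint\Big[2|\Sigma+\dot\xi-\Sigma_*|^2+4\,{\rm tr}\,\xi(1-\dot\Sigma_*)+2\varepsilon\big(|e^{-\xi/\varepsilon}h|^2-N\big)\Big]+\Psi_0(X_1).\tag{4.6}$$
Dropping the last term gives an upper bound for $K$.

### 4.2 The moduli matrix of a kinky brane

Let $Y\in P$, and define $\phi_j^Y=m_{\alpha_j}t+\int_{-\infty}^t(\sigma_j^Y-m_{\alpha_j})$. Consider the pair
$$\mathcal A=\Sigma^Y,\qquad h_a=\sum_{j:\ \alpha_j\le a\le\beta_j}\exp\frac{\kappa_{j,a}(Z)+m_at-\phi_j^Y(t)}{\varepsilon}\;e_j .\tag{4.7}$$
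It has $H=S^{-1}H_0$ with $S={\rm diag}\,e^{\phi_j^Y/\varepsilon}$ and $H_0$ as in (2.8). The solution in its orbit is therefore $p(Z)$.

The coefficient of $e_j$ has modulus one on $I_{j,a}$. At a distance $x$ from that interval it is at most $e^{-c_0\min(x,x^2)/\varepsilon}$. If we replace these moduli by the indicator functions of the $I_{j,a}$, the s-rule leaves at most one term in each $h_a$ for almost every $t$. In that case $Q=1-\dot\Sigma^Y$ exactly. The actual pair thus has $\nu\le C\delta$, even when $Y$ is on the boundary of $P$.

By (4.4) and (3.5), the Wilson lines of $p(Z)$ satisfy
$$\sum_{j=1}^N\int(\sigma_j-\sigma_j^Y)^2dt\le C\varepsilon.$$
Consequently, the middle third of each kink of $\sigma^Y_j$ contains a point where $|\sigma_j-\sigma_j^Y|\le C\delta$. Evaluating (3.4) at this point proves (B).

### 4.3 Moving the kinks

We now compute $K$ on this family. Let $\vartheta(t)$ be a fixed smooth step from $0$ to $1$, and put
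$$\chi_j=\vartheta(t)\big[\kappa_{j,\beta_j}(Z)-\kappa_{j,\beta_j}(Y_*)\big].$$
In (4.7), replace $\phi_j^Y$ by $\phi_j^{Y_*}+\chi_j$, and $\sigma_j^Y$ by the $t$-derivative of this function. The result is a family $X_Z$, holomorphic in $Z$, with fixed asymptotic values. The test function $\xi_j=\phi_j^Y-\phi_j^{Y_*}-{\rm Re}\,\chi_j$ takes it back to (4.7), up to a unitary transformation. Equations (4.4) and (4.6) give
$$K(X_Z)=\int\big[2|\Sigma^Y-\Sigma_*|^2+4\,{\rm tr}\,\xi(1-\dot\Sigma_*)\big]dt+O(\varepsilon).$$

Differentiate the integral with respect to $Y_{j,a}$. The derivative of $\sigma_j^Y$ is $-1$ on the kink and zero elsewhere. The derivative of $\xi_j$ is $T_a\vartheta-[t-Y_{j,a}-m_a]_0^{T_a}$. The terms involving $\Sigma_*$ on the kink cancel after an integration by parts, and what remains is $4T_aY_{j,a}$ plus a constant. Hence, uniformly in $\theta$,
$$K(X_Z)=2|Y|^2+(\text{affine in }Y)+O(\varepsilon).\tag{4.8}$$

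Take $Y,Y'\in P$ and $Y_\tau=(1-\tau)Y+\tau Y'$. The function $K$ has period $2\pi\varepsilon/T_a$ in $\theta_{j,a}$. Let $\bar K(\tau)$ be its average over this torus at $Y_\tau$. By (4.5), $\bar K''$ is four times the average of $\|\partial_\tau p\|^2$. Convexity and (4.8) give
$$\bar K'(1-\delta)-\bar K'(\delta)\le4|Y-Y'|^2+C\varepsilon/\delta.$$
There is therefore a $\theta$ for which
$${\rm dist}\big(p(Y_\delta+i\theta),\,p(Y_{1-\delta}+i\theta)\big)\le|Y-Y'|+C\varepsilon^{1/4}.\tag{4.9}$$

## 5 Vortices with the Same Kinky Brane

It remains to compare an arbitrary solution with the special ones $p(Z)$. We shall show that
$$|Y(p)-Y(q)|\le C\delta\quad\Longrightarrow\quad{\rm dist}(p,q)\le C\varepsilon^{1/4}\ell\tag{5.1}$$
when $Y=Y(p)$ lies in a bounded region. We join $p$ and $q$ by a holomorphic disc on which $K$ varies little, and then find a short path in the disc.

### 5.1 A common gauge

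We first simplify the ends, and describe the right end. Where $\mathcal A$ has its vacuum value, the solutions of (2.2) are
$$h_a=\sum_j\omega_{j,a}\,e^{-(m_{\beta_j}-m_a)t/\varepsilon}\,e_j.\tag{5.2}$$
If $h_a$ grows more slowly than $e^{Tt/\varepsilon}$, only terms with $\beta_j\ge a$ occur. It then consists of constant modes, with coefficients $\omega_j^+=\omega_{j,\beta_j}$, and modes decaying at least as $e^{-Tt/\varepsilon}$. We define $\omega_j^-$ similarly at the left end.

Choose $L_0$ so that all kinks lie in $|t|<L_0-1$. By Sec. 3, $\int_{L_0}^\infty(\sum_{j=1}^N\dot\sigma_j+E)\,dt\le C\delta$. Every unit interval beyond $L_0$ thus contains a time at which the integrand is at most $C\delta$. At such a time,
$$w_{j,\beta_j}\ge1-C\delta,\qquad \sum_{i\ne j}|\langle\psi_i,h_{\beta_j}\rangle|\le C\sqrt E.$$
So the matrix $h_\beta=(h_{\beta_1},\dots,h_{\beta_N})$ is uniformly within $C\sqrt\delta$ of the eigenframe, up to phases.

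The determinant of the eigenframe has winding number $\oint{\rm tr}\,\Sigma-\sum_{j=1}^N\sigma_j$. This integer is continuous in $t$, hence constant. Since $\det h_\beta$ satisfies a Cauchy–Riemann equation, all its zeros have the same sign. It therefore has no zeros for $t\ge L_0+1$.

The function $f=-\log\det h_\beta h_\beta^\dagger\ge0$ obeys $\varepsilon\Delta f=2\,{\rm tr}B\ge0$. The maximum principle gives $f\le C\sqrt\delta$ for $t\ge L_0+1$. In the complex gauge $S=h_\beta$, the connection is the vacuum one, so the remaining columns $h'$ decay according to (5.2). Moreover ${\rm tr}B\ge f/2-|h'|^2$. A second application of the maximum principle gives
$$f\le Ce^{-(t-L_0-2)/2\delta}\qquad(t\ge L_0+2).$$

Interior elliptic estimates bound all covariant derivatives of $h$ by powers of $1/\varepsilon$. By interpolation, the derivatives of $h_\beta^\dagger h_\beta-1$ are also exponentially small for $t\ge L_0+3$. We apply the transformation $(h_\beta h_\beta^\dagger)^{1/2}$, switched on between $L_0+3$ and $L_1=L_0+4$, and do the same at the left end. This produces a pair $X^0$ in the orbit of $p$ with $\nu\le e^{-c_0/\delta}$. In suitable gauges on the ends, it has the vacuum connection for $|t|\ge L_1$ and $\omega_j^\pm=1$.

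Next, cover the middle region by intervals of length $O(\delta)$. On each, take the gauge $\Gamma=0$ with the eigenframe at its center. By (A) and $0\le B\le1$,
$$|\mathcal A-\Sigma^Y|\le C\delta\tag{5.3}$$
in each local gauge. The same bound holds in the two end gauges.

A transition function $V$ between neighboring gauges satisfies
$$|\varepsilon\partial_tV|+|i\partial_yV+[\Sigma^Y,V]|\le C\delta.$$
On an overlap of length $c_0\delta$, with $c_0$ small, its eigenvalues therefore avoid a fixed arc of the unit circle. So $\log V$ is single valued and bounded, and it satisfies the same estimate by the Cauchy integral formula. We glue the gauges with $\exp(\chi\log V)$, where $\chi(t)$ is a cutoff with $|\dot\chi|\le C/\delta$. This preserves (5.3).

We have obtained a global gauge in which $X^0=(\mathcal A^0,h^0)$ obeys (5.3). The same construction for $q$ gives $X^1=(\mathcal A^1,h^1)$. The difference $b=\mathcal A^1-\mathcal A^0$ is supported in $|t|\le L_1$ and satisfies $|b|\le C\delta$.

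### 5.2 A holomorphic disc

We need right inverses of $\mathcal P=\varepsilon\nabla+D-m_a$. Let the connection be that of a solution or $\Sigma^Y$, so that $B\ge0$, and let $\gamma>0$ be small.

There is a nonincreasing step function $\lambda(t)$ with $|\lambda-m_a|\le C\gamma$ that stays at distance at least $\gamma$ from the spectrum of $D(t)$. To construct it, start at $m_a-2\gamma$. Whenever an eigenvalue rises to $\lambda-\gamma$, lower $\lambda$ past it to a point at distance at least $2\gamma$ from the spectrum. A drop of $O(\gamma)$ suffices, since a half-open unit interval contains $N$ eigenvalues. The eigenvalues are nondecreasing, so each is passed at most once, and the number of drops is bounded.

Put $\varphi=\int_0^t(m_a-\lambda)$. Then $\mathcal P_\lambda=e^{-\varphi/\varepsilon}\mathcal Pe^{\varphi/\varepsilon}=\varepsilon\nabla+D-\lambda$, and
$$\iint|\mathcal P_\lambda^*w|^2=\iint\big[\varepsilon^2|\nabla w|^2+|(D-\lambda)w|^2+\varepsilon\,w^\dagger(B-\dot\lambda)w\big]\ge\gamma^2\iint|w|^2.\tag{5.4}$$
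By duality, $\mathcal P$ has a right inverse of norm at most $1/\gamma$ on the $L^2$ space with weight $e^{-\varphi/\varepsilon}$.

Let $\|\cdot\|_{\rm loc}$ be the $L^2$ norm on $|t|\le L_1+1$. Let $\mathcal P_s$ be the operator for $\mathcal A_s=\mathcal A^0+sb$. We apply (5.4) in two ways, always to sources supported in $|t|\le L_1$.

* Take $\gamma=\varepsilon$ for the solutions $p$ and $q$, and conjugate by the bounded transformations of Sec. 5.1. This gives right inverses of $\mathcal P_0$ and $\mathcal P_1$ of local norm at most $C/\varepsilon$.
* Take the connection $\Sigma^Y$, with $\gamma$ a large multiple of $\delta$. By (5.3), a Neumann series gives a right inverse $G_s$ of $\mathcal P_s$. It is holomorphic for $|s|<5$ and has local norm at most $e^{C/\delta}$.

In both cases the solutions are bounded at the ends, by (5.2).

For each flavor, set $u_0=h^0$ and $v_0=h^1$, and solve
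$$\mathcal P_0u_{k+1}=-bu_k,\qquad \mathcal P_1v_{k+1}=bv_k.$$
The local norms of $u_k$ and $v_k$ are at most $C\varepsilon^{-k}$. With $r=\lceil1/\delta\rceil$, define
$$h_s=(1-s)^r\sum_{k<r}s^ku_k+s^r\sum_{k<r}(1-s)^kv_k-s^r(1-s)^rG_s\,b\,(u_{r-1}-v_{r-1}).\tag{5.5}$$
The sums telescope under $\mathcal P_s$, giving $\mathcal P_sh_s=0$. The family equals $h^0$ at $s=0$ and $h^1$ at $s=1$. With $\eta=C\delta\ell$, it satisfies
$$\|h_s\|_{\rm loc}<e^{\eta/\varepsilon}\quad(|s|<5),\qquad \|h_s-h^0\|_{\rm loc}\le C|s|/\varepsilon\quad(|s|\le\varepsilon^3).\tag{5.6}$$
The analogous estimate holds near $s=1$.

The coefficients $\omega_j^\pm(s)$ are holomorphic and may have zeros, at which the family leaves the sector. To keep track of them, put
$$\Theta(s)=\sum_{j=1}^N\sum_\pm\big(\eta-\varepsilon\log|\omega_j^\pm(s)|\big).$$
Every term is positive, and $\Theta$ is harmonic away from the zeros. Also $\Theta\le C\eta$ within distance $\varepsilon^3$ of $s=0$ or $s=1$.

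Away from the zeros, restore $\omega_j^\pm=1$ by a diagonal transformation that is switched on over $L_1+1\le|t|\le L_1+2$. This gives pairs $X_s$, locally holomorphic in $s$, and solutions $p_s$ with $p_0=p$ and $p_1=q$. Different branches of $\log\omega_j^\pm$ differ by a unitary transformation, so $K(s)=K(X_s)$ is single valued. We take $\Sigma_*=\Sigma^Y$. Then (4.4) gives $K(0)\ge-C\varepsilon$.

We claim that
$$K(s)\le C(\eta+\Theta(s))\qquad\text{where }\Theta(s)\le T/2.\tag{5.7}$$
Choose $\xi$ in (4.6) so that the total transformation of $(\mathcal A_s,h_s)$ has modulus $e^{\zeta/\varepsilon}$, where

* $\zeta_j=\eta$ for $|t|\le L_1+1$;
* $\zeta_j=\varepsilon\log|\omega_j^\pm|$ for $\pm t\ge L_1+2$;
* $\zeta_j$ is linear in between.

The first two terms of (4.6) are then $O(\eta+\Theta)$. In the third term, the region $|t|\le L_1+1$ is controlled by (5.6). The constant modes on the ends have modulus at most one after the transformation, and exactly one for $|t|\ge L_1+2$. The decaying modes remain suppressed, since $|\dot\zeta_j|\le T/2$. The third term is therefore at most $C\varepsilon$, which proves (5.7).

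### 5.3 A short path

Consider
$$\mathcal G(s)=\log\frac4{|s|}-\Lambda\Theta(s),\qquad \Lambda=\frac2T\log\frac4{\varepsilon^3},\qquad U=\{|s|<4,\ \mathcal G>0\}.$$
On $U$ we have $\Theta\le T/2$. For $|s|\ge\varepsilon^3$ this follows from $\mathcal G>0$, and for smaller $|s|$ it follows from (5.6). Thus $\overline U$ avoids the zeros of $\omega_j^\pm$, and $\mathcal G$ is the Green function of $U$ with pole at $0$.

Apply Green's formula to $K+\Theta^2$. The average of $\Theta$ over $\partial U$ with respect to harmonic measure is $\Theta(0)=2N\eta$. Equations (4.5) and (5.7) therefore give
$$\int_U\mathcal G\,\big(\|\partial_sp_s\|^2+|\partial_s\Theta|^2\big)\,d^2s\le C\eta.\tag{5.8}$$

The arcs
$$s=(1+e^{-\tau-i\theta})^{-1},\qquad\tau\in\mathbf R,\quad|\theta|\le1,$$
run from $0$ to $1$ inside the unit disc. We estimate their end parts and middle parts separately.

Near $s=0$, transform $X_s$ by the fixed bounded transformation that takes $X^0$ to $p$. In (4.5), use the flat potential $\|X-p\|^2$. The resulting quotient potential vanishes at $s=0$. It is at most $C|s|^2/\varepsilon^2$, by (5.6) and $\Psi_0\le0$. Jensen's formula shows that the image of $|s|\le\rho$ has area at most $C\rho^2/\varepsilon^2$ for $\rho\le\varepsilon^3/2$.

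We apply the Cauchy–Schwarz inequality on each unit interval of $\tau$ and sum. The parts $\tau\le-4\ell$ then have average length at most $C\varepsilon^3$ in $\mathcal M_\varepsilon$. The same argument applies to $\tau\ge4\ell$.

For $|\tau|\le4\ell$, consider the portions of the arcs on which $\mathcal G\ge1/2$. By (5.8) and Cauchy–Schwarz, their length in $\mathcal M_\varepsilon$, added to the variation of $\Theta$ along them, has average at most
$$C\sqrt{\ell\eta}\le C\varepsilon^{1/4}\ell.$$
Choose an arc that satisfies both the end and middle estimates, with a larger $C$.

In the unit disc, $\mathcal G\ge1/2$ whenever $\Theta\le1/(2\Lambda)$. Our arc starts with $\Theta\le C\eta$. To reach $1/(2\Lambda)$, the function $\Theta$ would have to vary by at least $c_0/\ell$ within the portion just estimated. This is impossible, because $\varepsilon^{1/4}\ell^2\to0$. The whole middle part therefore lies in $\mathcal G\ge1/2$, and the arc is a path from $p$ to $q$ of length at most $C\varepsilon^{1/4}\ell$. This proves (5.1).

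Now let $p$ and $q$ be any solutions as in (C). Apply (4.9) with $Y=Y(p)$ and $Y'=Y(q)$. By (B), its two endpoints have kink positions within $C\delta$ of $Y(p)$ and $Y(q)$. Two applications of (5.1) and the triangle inequality prove (C). Properties (A)–(C) together give the pointed Gromov–Hausdorff convergence, for any base points whose kink positions converge. This completes the proof of the theorem.

## 6 Moduli Spaces of One and Two Vortices

### 6.1 A single vortex

For $N_{\rm C}=N_{\rm F}=N$ and $k=1$, put $y_j=Y_{j,j}$. The polyhedron and its metric are
$$y_1-1\le y_N\le\dots\le y_1,\qquad |dY|^2=\sum_jT_j\,dy_j^2.$$
This is the product of a line and a simplex. The orientational moduli space $\mathbf CP^{N-1}$ thus converges to a flat simplex.

For $N=2$ the simplex is a segment, whose ends represent the two embeddings of the Abelian vortex. At fixed center of mass its length is $\sqrt{T_1T_2}$, or $d\sqrt{\pi cT_1T_2}$ in physical units.

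### 6.2 Two vortices

For $N_{\rm C}=N_{\rm F}=k=2$, let $(y_1,y_2,y_3)$ be $(Y_{1,1},Y_{2,3},Y_{1,2})$ measured from $Y_{2,2}$. The inequalities become
$$0\le y_1\le1,\qquad0\le y_2\le y_3\le y_2+1,\qquad y_1\le y_3.$$
The four-dimensional polyhedron $P$ has six facets and nine two-dimensional faces. These numbers agree with the six configurations of complex dimension three and the nine of complex dimension two in Sec. 5.3 of [1].

It also has four one-dimensional faces. Those at $(0,0,1)$ and $(1,1,1)$ are the two configurations of coincident Abelian vortices listed there. The other two lie at $(0,0,0)$ and $(1,0,1)$, and four facets meet along each of them.

## 7 Conclusion and Discussion

We have derived the correspondence between non-Abelian vortices and kinky D-branes from the BPS equations, for all $N_{\rm C}\le N_{\rm F}$ and every topological sector. On a thin cylinder, the kink positions determine a solution up to a vanishing distance in the moduli space. The limiting metric is the kinetic energy of the kinks, with masses $2\pi cT_a$, on the polyhedron cut out by ordering and the s-rule.

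We close with the limits of the result.

<u>Phases and rates</u>

The moduli space has real dimension $2n$, whereas $P$ has dimension $n$. The phase directions collapse in the limit, and we have not determined their finer geometry. We do not claim that the exponent $1/4$ in (C) is optimal.

<u>Equal masses</u>

The constants depend on the smallest mass splitting $T$. The untwisted cylinder is therefore not covered. For $N_{\rm F}>N_{\rm C}$ it also has non-normalizable modes, which require a separate treatment.

<u>Scattering</u>

Convergence of distances does not determine how a geodesic continues after reaching the boundary of $P$. Elastic reflection is the natural expectation at a facet, but we have not proved it. The faces of higher codimension, such as those in Sec. 6.2, remain an open problem.

## References

[1] M. Eto, T. Fujimori, Y. Isozumi, M. Nitta, K. Ohashi, K. Ohta and N. Sakai, *Non-Abelian vortices on cylinder: duality between vortices and walls*, hep-th/0601181.

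[2] J. Gauntlett, D. Tong and P. Townsend, Phys. Rev. D 64 (2001) 025010; D. Tong, *The moduli space of BPS domain walls*, hep-th/0202012.

[3] N. Lambert and D. Tong, *Kinky D-strings*, Nucl. Phys. B 569 (2000) 606.

[4] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi, K. Ohta and N. Sakai, *D-brane construction for non-Abelian walls*, hep-th/0412024.

[5] M. Eto, T. Fujimori, M. Nitta, K. Ohashi, K. Ohta and N. Sakai, *Statistical mechanics of vortices from D-branes and T-duality*, hep-th/0703197.

[6] M. Shifman and A. Yung, Phys. Rev. D 67 (2003) 125007.

[7] A. Miyake, K. Ohta and N. Sakai, *Volume of moduli space of vortex equations and localization*, arXiv:1105.2087.

[8] K. Ohta, N. Sakai and Y. Yoshida, *Localization method for volume of domain-wall moduli spaces*, arXiv:1303.4961.

[9] G. Kempf and L. Ness, Lecture Notes in Math. 732 (1979) 233; N. Hitchin, A. Karlhede, U. Lindström and M. Roček, Commun. Math. Phys. 108 (1987) 535.

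[10] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi and N. Sakai, *Manifestly supersymmetric effective Lagrangians on BPS solitons*, hep-th/0602289.

[11] L. Hörmander, Acta Math. 113 (1965) 89.

[12] Y. Li, *On collapsing Calabi–Yau fibrations*, arXiv:1706.10250.

[13] A. J. Hoffman, J. Res. Nat. Bur. Standards 49 (1952) 263.

[14] S. Venugopalan, *Vortices on surfaces with cylindrical ends*, arXiv:1312.1074; S. Venugopalan and C. Woodward, *Classification of affine vortices*, arXiv:1301.7052.
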